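\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Model Companions and Groups of Finite Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeuchi has conjectured that the theory of groups of exponent $n$ has a model companion precisely when all finitely generated groups of exponent $n$ are finite. This conjecture is refuted: the theory of groups of exponent $6$ has no model companion. The proof adapts a fixpoint criterion of Kowalski and Metcalfe to varieties that lack amalgamation. The adapted criterion also rules out a model companion for every product $\U\W$ of a non-trivial nilpotent variety of groups $\U$ and a non-abelian nilpotent variety $\W$, and, for each prime $p\ge 23$, for the variety generated by a certain finite group of exponent $p$. In contrast, the extensions of elementary abelian $p$-groups by abelian groups of a fixed finite exponent are shown to have a model companion for every prime $p$.
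\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Eklof and Sabbagh proved in~\cite{ES71} that the theory of abelian groups has a model companion and that the theory of all groups has none. Saracino extended the negative result to the solvable groups of derived length at most $l$ and the nilpotent groups of class at most $c$, for all $l,c\ge 2$~\cite{Sar74,Sar76}. Bounding the exponent has led instead to positive results. Model companions were obtained by Saracino and Wood for groups of class at most $2$ and fixed finite exponent~\cite{SW79}, by Maier for groups of prime exponent $p$ and class at most $c<p$ (\cite{Mai89}, see also~\cite{EMRS25}), and recently by Ishida, Mizuno, and Takeuchi for groups of exponent $3$~\cite{IMT26}.

The last of these papers states a conjecture of Takeuchi concerning the variety $\B_n$ of groups satisfying $x^n=1$: \emph{for every $n>1$, the theory of $\B_n$ has a model companion if and only if $\B_n$ is locally finite} \cite[Conjecture~1.1]{IMT26}. The conjecture holds for $n=2$ and $n=3$, and a proof for all sufficiently large primes is announced in~\cite{IMT26}. We show that it fails for $n=6$.

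Our method comes from work of Kowalski and Metcalfe on uniform interpolation~\cite{KM19}. They consider finitely many equations asserting that a fixpoint lies between two given elements, and use a completion to show that these equations can be solved whenever infinitely many inequalities hold. In a coherent variety, finitely many of the inequalities must then suffice. Section~\ref{s:companions} recalls the facts about model companions that we need, and Section~\ref{s:criterion} gives a form of the Kowalski--Metcalfe argument for model companions. In our main application, the fixpoint is an element fixed under conjugation by $a$ but not by $b$, and the infinitely many conditions say that $b$ is not a product of $k$ conjugates of $a^{\pm1}$, for $k=1,2,\dots$. The new difficulty is that such conditions can be destroyed by passing to a larger group. In Section~\ref{s:wreath}, we construct the fixpoints using wreath products, and prove a lower bound on $k$ that survives in every extension.

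The main results appear in Section~\ref{s:cases}. We prove there that $\B_6$, which is locally finite by a theorem of M.~Hall~\cite{Hal58}, has no model companion (Theorem~\ref{t:six}). The same holds for any product $\U\W$ of nilpotent varieties with $\U$ non-trivial and $\W$ non-abelian (Corollary~\ref{c:products}). If $\U$ is the variety of elementary abelian $p$-groups and $\W$ has finite exponent, then this result has a converse (Corollary~\ref{c:dichotomy}). Finally, we show that even the variety generated by a finite $p$-group can fail to have a model companion (Corollary~\ref{c:finite}). This contrasts with the theorem of Burris and Werner that the quasivariety generated by a finite algebra always has one~\cite{BW79,Bur84}. We know of no earlier example of a locally finite variety of groups without a model companion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Model Companions and Exclusion}\label{s:companions}

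Let $\V$ be a variety of finite signature. By an \emph{extension} of $A\in\V$ we mean a member of $\V$ that has $A$ as a subalgebra. For an existential formula $\ph(\ov y)$ and a tuple $\ov a$ from $A$, let us say that $A$ \emph{excludes} $\ph(\ov a)$ if no extension of $A$ satisfies $\ph(\ov a)$. The algebra $A$ is \emph{existentially closed} if it excludes every such $\ph(\ov a)$ that it does not satisfy.

Every member of $\V$ has an existentially closed extension. The first-order theory of $\V$ has a model companion if and only if the existentially closed members of $\V$ form an elementary class. Their theory is then the model companion, and modulo this theory every formula is equivalent to an existential one (see~\cite[Chapter~8]{Hod93}). In this case we say simply that $\V$ \emph{has a model companion}.

The following standard characterization will be used for our positive result.

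\begin{Proposition}[cf.~{\cite[Section~2.1]{IMT26}}]\label{p:bounded}
For locally finite $\V$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\V$ has a model companion.
\item[(2)] For each existential formula $\ph(\ov y)$ there is a number $k$ such that, whenever $A\in\V$ excludes $\ph(\ov a)$, some extension of $A$ has a subalgebra of size at most $k$ that contains $\ov a$ and excludes $\ph(\ov a)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume (1), and let $\neg\ph$ be equivalent modulo the model companion to $\exists\ov z\,\psi$, with $\psi$ quantifier-free. If $A$ excludes $\ph(\ov a)$, then an existentially closed extension of $A$ satisfies $\psi(\ov a,\ov c)$ for some $\ov c$. The subalgebra generated by $\ov a,\ov c$ has bounded size and excludes $\ph(\ov a)$.

Assume (2). There are only finitely many algebras of size at most $k$, so an existential formula $\ph^*(\ov y)$ expresses that $\ov y$ lies in a subalgebra of size at most $k$ that excludes $\ph(\ov y)$. By (2), existentially closed algebras satisfy $\forall\ov y\,(\ph\vee\ph^*)$. Conversely, a member of $\V$ that satisfies all these sentences is existentially closed.
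\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Fixpoint Criterion}\label{s:criterion}

The next theorem is modelled on~\cite[Theorem~3.1]{KM19}. In applications, $\ph$ asserts the existence of a fixpoint, $\theta_k$ describes an obstruction of size at most $k$, and $\eta$ restricts the parameters. Compactness arguments of this kind go back at least to~\cite{ES71}; see also~\cite{KS02}.

\begin{Theorem}\label{t:criterion}
Let $\V$ have a model companion, and let $\eta(\ov y)$, $\ph(\ov y)$, and $\theta_k(\ov y)$ $(k\ge1)$ be existential formulas such that $\V\models\theta_k\to\theta_{k+1}$. Suppose that the following embedding condition holds:
\begin{enumerate}
\item[(E)] If a tuple $\ov a$ from $A\in\V$ satisfies $\eta$ but none of the $\theta_k$, then some extension of $A$ satisfies $\ph(\ov a)$.
\end{enumerate}
Then there is $n\ge1$ such that every $A\in\V$ that satisfies $\eta(\ov a)$ and excludes $\ph(\ov a)$ has an extension satisfying $\theta_n(\ov a)$.
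\end{Theorem}

\begin{proof}
Let $T^*$ be the model companion. Its models are existentially closed, so by (E) the set $T^*\cup\{\eta,\neg\ph\}\cup\{\neg\theta_k\mid k\ge1\}$ is inconsistent. By compactness, $T^*\models(\eta\wedge\neg\ph)\to\theta_n$ for some $n$. If $A$ satisfies $\eta(\ov a)$ and excludes $\ph(\ov a)$, then any existentially closed extension of $A$ satisfies $\eta(\ov a)\wedge\neg\ph(\ov a)$, and hence $\theta_n(\ov a)$.
\end{proof}

\begin{Example}
In the setting of~\cite{KM19}, $t$ is a monotone decreasing term, $\eta$ is trivial, $\ph$ is $\exists x\,(y\le x\le z\wedge x=t(x))$, and $\theta_k$ is $y\not\le t^k(z)$. Here $\theta_n$ is quantifier-free, so it holds in an extension of $A$ only if it holds in $A$. Taking $y=t^n(z)$ then yields the identity $t^n(z)=t^{n+1}(z)$.
\end{Example}

For groups, the formulas $\theta_k$ will contain quantifiers. To contradict the conclusion of Theorem~\ref{t:criterion}, we must therefore find for each $n$ an algebra that excludes both $\ph(\ov a)$ and $\theta_n(\ov a)$.

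%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Wreath products}\label{s:wreath}

Wreath products play the part here that canonical extensions play in~\cite{KM19}. We first fix notation, referring to~\cite{Neu67} for background on varieties of groups.

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. A \emph{commutator of weight $i$} is a left-normed commutator $[g_1,\dots,g_i]$, understood as $g_1$ when $i=1$, and $\gamma_i(G)$ is the $i$th term of the lower central series of $G$. The variety of abelian groups in $\B_n$ is denoted by $\A_n$. For a variety $\W$, the verbal subgroup $\W(G)$ is the least normal subgroup of $G$ with quotient in $\W$; its elements are the values in $G$ of the laws of $\W$. The product $\U\W$ is the variety of all groups $G$ with $\W(G)\in\U$. The \emph{class} of a nilpotent variety is the largest class of its members. It is attained by a finite member, since finitely generated nilpotent groups are residually finite.

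The (unrestricted) wreath product $P\wr E$ is the semidirect product of the \emph{base group} $P^E$ by the \emph{top group} $E$, where $f^e(x)=f(xe^{-1})$. If $P\in\U$ and $E\in\W$, then $P\wr E\in\U\W$.

\begin{Theorem}[Kaloujnine--Krasner]\label{t:KK}
If $N$ is a normal subgroup of $G$, then there is an embedding of $G$ into $N\wr(G/N)$ that maps $N$ into the base group. Given a subgroup $L$ of $G$ with $L\cap N=1$, the embedding can be chosen to map $L$ into the top group.
\end{Theorem}

Indeed, a transversal $\tau\colon G/N\to G$ gives the embedding $g\mapsto f_g\ov g$, where $\ov g=gN$ and $f_g(x)=\tau(x)\,g\,\tau(x\ov g)^{-1}$. For the second assertion, choose $\tau$ so that $\tau(x\ov g)=\tau(x)g$ for all $g\in L$.

For the rest of this section, $\U$ is a nilpotent variety of class $d\ge1$ and $\W$ is a nilpotent variety of class $c\ge2$.

\begin{Lemma}\label{l:K}
There are a finite group $K\in\W$, a commutator $u$ of weight $c-1$ in $K$, and $h\in K$ such that $[u,h]^{-1}\notin\lan u\ran\lan h\ran$.
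\end{Lemma}

\begin{proof}
Choose $e\ge 1$ such that $\W\cap\B_e$ has class $c$. Its free group $K$ on $x_1,\dots,x_c$ is finite, and $[u,h]\ne1$ for $u=[x_1,\dots,x_{c-1}]$ and $h=x_c$. Suppose that $[u,h]^{-1}=u^ih^j$. Substituting $1$ for $x_c$ gives $u^i=1$, and substituting $1$ for $x_1$ gives $h^j=1$. Hence $[u,h]=1$, a contradiction.
\end{proof}

We fix such $K$, $u$, and $h$. The next lemma supplies the fixpoints.

\begin{Lemma}\label{l:fixpoint}
Let $\V\supseteq\U\W$ be a variety, and let $N$ be a normal subgroup of $G\in\V$ with $G/N\in\U\W$. Then some extension of $G$ in $\V$ contains a commutator $z$ of weight $c$ such that $z$ centralizes $N$ and, for each $b\in\W(G)$, the order of $[b,z]$ equals the order of $bN$ in $G/N$.
\end{Lemma}

\begin{proof}
Let $P=\W(G/N)$ and $E=(G/N)/P$. Embed $G/N$ into $P\wr E$ by Theorem~\ref{t:KK}. Embed $P\wr E$ into $Q=P\wr(E\times K)\in\U\W$ by identifying $E$ with $E\times\{1\}$ and extending functions by $1$. The resulting homomorphism $\psi\colon G\to Q$ has kernel $N$. We identify $G$ with a subgroup of $G\times Q\in\V$ via $g\mapsto(g,\psi(g))$, and put $z=(1,[u,h])$, where $K$ is viewed inside the top group of $Q$.

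Clearly $z$ centralizes $N$. If $b\in\W(G)$, then $f=\psi(b)$ lies in the base group and is supported on $E\times\{1\}$. So $f$ and $f^{[u,h]}$ have disjoint supports, and $[b,z]=(1,f^{-1}f^{[u,h]})$ has the same order as $f$.
\end{proof}

Our lower bound is an analogue of the uncertainty principle for representations of Heisenberg groups.

\begin{Lemma}\label{l:uncertainty}
Let $E$ be a group and $M$ a right $\Z[E]$-module. Let $u_1,\dots,u_n$ lie in the second centre of $E$, let $h_1,\dots,h_n\in E$, and assume that $[u_i,u_j]=[u_i,h_j]=1$ for $i\ne j$. Suppose that $a\in M$ is fixed by every $u_i$, that $b\in M$ is fixed by every $h_i$, and that
\[
b=k_1ag_1+\dots+k_nag_n
\]
for some $k_i\in\Z$ and $g_i\in E$. Then $b\prod_{i=1}^n([u_i,h_i]-1)=0$.
\end{Lemma}

\begin{proof}
The elements $z_i=[u_i,h_i]$ and $[u_i,g_i]$ are central in $E$. Hence the elements $v_i=u_i^{g_i}=u_i[u_i,g_i]$ commute pairwise, and $[v_i,h_j]=[u_i,h_j]$ for all $i,j$. We prove by induction on $j$ that
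\[
b\prod_{i\le j}(z_i-1)\prod_{i>j}(v_i-1)=0\qquad(0\le j\le n).
\]
The case $j=0$ holds because $v_i$ fixes $ag_i$. For $j\ge1$, let
\[
b'=b\prod_{i<j}(z_i-1)\prod_{i>j}(v_i-1).
\]
By the induction hypothesis, $v_j$ fixes $b'$. So does $h_j$, as it fixes $b$ and commutes with all the other factors. Hence $z_j=[v_j,h_j]$ fixes $b'$, as required.
\end{proof}

Since the $g_i$ do not occur in the conclusion, they may be taken from an arbitrary extension. We now construct groups in which the conclusion fails. Let $w$ be the word $[w_1,\dots,w_d]$, where $w_1,\dots,w_d$ are commutators of weight $c+1$ whose entries are distinct variables. In any group $G$, the values of $w$ lie in $\gamma_d(\W(G))$.

\begin{Lemma}\label{l:test}
Let $P\in\U$ be finite of class $d$, and let $n\ge1$. Then there are a finite group $G\in\U\W$, values $a,b$ of $w$ in $G$, and elements $u_i\in\gamma_{c-1}(G)$ and $h_i\in G$ $(1\le i\le n)$ such that
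\begin{enumerate}
\item[(a)] $b$ is a product of conjugates of $a$;
\item[(b)] $[a,u_i]=[b,h_i]=1$ for all $i$, and $[u_i,u_j]=[u_i,h_j]=1$ for $i\ne j$;
\item[(c)] $[b,[u_1,h_1],\dots,[u_n,h_n]]$ is non-trivial and has order dividing $|P|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S=K^c$, and let $s_i$ be the copy of $h$ in the $i$th factor. If $f\in P^S$ is supported on $\{1\}$, then, by induction on $j\le c$, the element $[f,s_1,\dots,s_j]$ of $P\wr S$ is a function supported on the product of the first $j$ factors of $S$, with value $f(1)^{(-1)^j}$ at $1$. So every element of $P$ is the value at $1$ of a commutator of weight $c+1$ that lies in $P^S$. As $P$ has class $d$, the word $w$ has a value $q\ne1$ in $P\wr S$ with $q\in P^S$.

Now let $E=K^n$ and $G=P\wr(E\times S)$. For $Y\subseteq E$ and $f\in P^S$, define $f_Y(x,s)$ to be $f(s)$ if $x\in Y$, and $1$ otherwise. The map $f\mapsto f_Y$ and the identity on $S$ define a homomorphism $P\wr S\to G$, so $q_Y$ is a value of $w$ in $G$. The elements $q_Y$ commute pairwise, $(q_Y)^e=q_{Ye}$ for $e\in E$, and $q_{Y\cup Y'}=q_Yq_{Y'}$ for disjoint $Y,Y'$.

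Let $u_i$ and $h_i$ be the copies of $u$ and $h$ in the $i$th factor of $E$, and put
\[
X=\lan u\ran\times\dots\times\lan u\ran,\quad Y=\lan u\ran\lan h\ran\times\dots\times\lan u\ran\lan h\ran,\quad a=q_X,\quad b=q_Y.
\]
Since $Y$ is a disjoint union of right cosets of $X$, we have (a). Since $Xu_i=X$ and $Yh_i=Y$, we have (b). The element in (c) is the product, over $I\subseteq\{1,\dots,n\}$, of elements $(q_{Yz_I})^{\pm1}$, where $z_I=\prod_{i\in I}[u_i,h_i]$. By Lemma~\ref{l:K}, $1\in Yz_I$ if and only if $I=\emptyset$. So this element lies in the base group and restricts to $q^{\pm1}$ on $\{1\}\times S$, which gives (c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Case Studies}\label{s:cases}

Combining the lemmas of the previous section with Theorem~\ref{t:criterion}, we obtain a result that covers both product varieties and $\B_6$.

\begin{Theorem}\label{t:main}
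Let $\U$ and $\W$ be nilpotent varieties of groups of classes $d\ge1$ and $c\ge2$, respectively, and let $\V\supseteq\U\W$ be a variety of groups. Suppose that for some $m\ge1$,
\begin{enumerate}
\item[(i)] $(\U\W)(G)\in\B_m$ for all $G\in\V$;
\item[(ii)] $\U$ contains a finite group $P$ of class $d$ and order coprime to $m$.
\end{enumerate}
Then $\V$ has no model companion.
\end{Theorem}

\begin{proof}
Let $\eta(y_1,y_2)$ say that $y_2$ is a value of $w$, and let $\ph(y_1,y_2)$ be
\[
\exists x_1\dots\exists x_c\exists z\,\bigl(z=[x_1,\dots,x_c]\ \wedge\ [y_1,z]=1\ \wedge\ [y_2,z]^m\ne1\bigr).
\]
Enumerate the laws of $\U\W$, and let $\theta_k(y_1,y_2)$ say that
\[
y_2^m=r\,(y_1^{\varepsilon_1})^{g_1}\cdots(y_1^{\varepsilon_k})^{g_k}
\]
for some $g_1,\dots,g_k$, some $\varepsilon_i\in\{-1,0,1\}$, and some value $r$ of one of the first $k$ laws.

To verify (E), suppose that $a,b\in G\in\V$ satisfy $\eta$ but none of the $\theta_k$. Then $b\in\W(G)$, and $b^m$ lies outside the normal subgroup $N$ generated by $a$ and $(\U\W)(G)$. By Lemma~\ref{l:fixpoint}, some extension of $G$ satisfies $\ph(a,b)$.

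Now let $n\ge1$, and take $G,a,b,u_i,h_i$ as in Lemma~\ref{l:test}. Then $\eta(a,b)$ holds, so by Theorem~\ref{t:criterion} it suffices to show that $G$ excludes both $\ph(a,b)$ and $\theta_n(a,b)$. Let $H\in\V$ be any extension of $G$, and put
\[
\ov H=H/(\U\W)(H),\qquad M=\gamma_d(\W(\ov H)),\qquad E=\ov H/\W(\ov H).
\]
Since $\W(\ov H)\in\U$, the normal subgroup $M$ is central in $\W(\ov H)$, and so conjugation makes $M$ a right $\Z[E]$-module. It contains the images $\ov a,\ov b$ of $a,b$. Note that $E$ has class at most $c$.

Suppose first that $z$ is a commutator of weight $c$ in $H$ with $[a,z]=1$. The image of $z$ in $E$ is central and fixes $\ov a$. By Lemma~\ref{l:test}(a), $\ov b\in\ov a\,\Z[E]$, so this image also fixes $\ov b$. Hence $[b,z]\in(\U\W)(H)$, and $[b,z]^m=1$ by (i). So $\ph(a,b)$ fails in $H$.

Suppose next that $\theta_n(a,b)$ holds in $H$. Then $m\ov b=\sum_{i=1}^n\varepsilon_i\ov ag_i$ in $M$ for some $g_i\in E$. The images of the $u_i$ lie in $\gamma_{c-1}(E)$, and hence in the second centre of $E$. By Lemma~\ref{l:test}(b), we may apply Lemma~\ref{l:uncertainty} to $\ov a$ and $m\ov b$, obtaining
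\[
m\ov b\prod_{i=1}^n([u_i,h_i]-1)=0.
\]
That is, the element $g$ in Lemma~\ref{l:test}(c) satisfies $g^m\in(\U\W)(H)$, and so $g^{m^2}=1$ by (i). But $g$ is non-trivial and has order coprime to $m$ by (ii), a contradiction.
\end{proof}

\subsection{Burnside varieties}

We use two classical results: $\B_3$ is nilpotent of class exactly $3$~\cite{LW33}, and $\B_6$ is locally finite~\cite{Hal58}. The next lemma is an elementary case of the bounds on $p$-length due to P.~Hall and Higman~\cite{HH56}.

\begin{Lemma}\label{l:six}
If $G\in\B_6$, then $(\A_2\B_3)(G)\in\B_3$.
\end{Lemma}

\begin{proof}
Each element of $(\A_2\B_3)(G)$ lies in $(\A_2\B_3)(G_0)$ for some finitely generated subgroup $G_0$, so we may assume that $G$ is finite. Then $G$ is solvable by Burnside's $p^aq^b$ theorem. Let $N$ be its largest normal $3$-subgroup. The Fitting subgroup $Q$ of $G/N$ is a $2$-group and contains its own centralizer. A Sylow $2$-subgroup of $G/N$ contains $Q$ and satisfies $x^2=1$. It is therefore abelian and equals $Q$. Hence $G/N\in\A_2\B_3$, and $(\A_2\B_3)(G)\le N\in\B_3$.
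\end{proof}

\begin{Theorem}\label{t:six}
No variety $\V$ with $\A_2\B_3\subseteq\V\subseteq\B_6$ has a model companion. In particular, $\B_6$ is locally finite and has no model companion, so Takeuchi's conjecture is false.
\end{Theorem}

\begin{proof}
By Lemma~\ref{l:six}, Theorem~\ref{t:main} applies with $\U=\A_2$, $\W=\B_3$, $m=3$, and $P$ of order $2$.
\end{proof}

We leave open whether $\B_4$ has a model companion, and whether the existence of a model companion for $\B_n$ implies that $\B_n$ is locally finite.

\subsection{Product varieties}

Taking $m=1$ in Theorem~\ref{t:main} gives the following result, which needs no assumption on exponents.

\begin{Corollary}\label{c:products}
If $\U$ is a non-trivial nilpotent variety of groups and $\W$ is a non-abelian nilpotent variety of groups, then $\U\W$ has no model companion.
\end{Corollary}

We show next that the assumption that $\W$ is non-abelian cannot be dropped. Fix a prime $p$ and $n\ge2$. A \emph{pair} $(E,P)$ consists of a group $E\in\A_n$ and a right $\Fp[E]$-module $P$, so that $P\rtimes E\in\A_p\A_n$. We regard pairs as two-sorted algebras. The size of a finitely generated pair, or of a finitely generated member of $\A_p\A_n$, is bounded in terms of the number of generators. An \emph{amalgam} of two pairs over a common subpair is a pair into which both embed by maps that agree on the subpair.

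\begin{Lemma}\label{l:short}
There is a number $k_0$ such that every pair embeds into a pair $(E,P)$ with the following property:
\begin{enumerate}
\item[$(*)$] Each element of $\Fp[E]$ acts on $P$ as some element of $\Fp[E']$, for a subgroup $E'$ of $E$ with at most $k_0$ generators.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $n=p^en'$ with $p\nmid n'$, and let $F=\Fp(\zeta)$, where $\zeta$ is a primitive $n'$th root of unity. Given a pair $(E_0,P_0)$, put
\[
R=F[E_0],\qquad E=\{r\in R\mid r^n=1\},\qquad P=P_0\otimes_{\Fp}F.
\]
Then $(E,P)$ extends $(E_0,P_0)$, and $\Fp[E]$ acts on $P$ through $R$.

Any $r\in R$ lies in $F[E_1\times E_2]$ for a finite $p$-subgroup $E_1$ and a finite $p'$-subgroup $E_2$ of $E_0$. As $F[E_2]$ is a direct power of $F$, we have $r=t+\sum_{\alpha\in F}\alpha e_\alpha$, where the $e_\alpha$ are idempotents of $F[E_2]$ and $t$ lies in the ideal generated by $\{g-1\mid g\in E_1\}$. In particular, $t^{p^e}=0$. The elements $1+t$, $\zeta$, and $1+(\zeta-1)e_\alpha$ $(\alpha\in F)$ belong to $E$ and generate a subring containing $r$; note that if $\zeta=1$, then each $e_\alpha$ is $0$ or $1$. So we may take $k_0=|F|+2$.
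\end{proof}

\begin{Lemma}\label{l:amalgam}
Let $(E_0,P_0)$ be a common subpair of a finite pair $(E_1,P_1)$ and a pair $(E,P)$ satisfying $(*)$, and suppose that these have no amalgam over $(E_0,P_0)$. Then the same is true with $(E,P)$ replaced by a subpair that contains $(E_0,P_0)$ and has size bounded in terms of $|E_1|$ and $|P_1|$.
\end{Lemma}

\begin{proof}
Let $R_0,R_1,R$ be the group algebras of $E_0,E_1,E$ over $\Fp$, and take tensor products over $R_0$. Let $D=P_0\otimes R_1$, with the natural maps $\alpha\colon D\to P\otimes R_1$ and $\beta\colon D\to P_1$. Consider the pushout of the two pairs. Its group contains $E$ and $E_1$ and has group algebra $R\otimes R_1$. Its module is the cokernel of
\[
D\otimes R\to(P\otimes R_1)\oplus(P_1\otimes R),\qquad x\otimes r\mapsto(\alpha(x)r,\,-\beta(x)\otimes r).
\]
Since $R$ is a free $R_0$-module with a basis containing $1$, an element $(y\otimes1,-y_1\otimes1)$ lies in the image if and only if
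\begin{equation}\label{e:obstruction}
y_1=\beta(x)\quad\text{and}\quad y\otimes1=\alpha(x)+\sum_{\kappa\in\ker\beta}\alpha(\kappa)r_\kappa
\end{equation}
for some $x\in D$ and $r_\kappa\in R$. An amalgam fails to exist precisely when \eqref{e:obstruction} has a solution in which exactly one of $y,y_1$ is zero.

Take such a solution. By $(*)$, we may assume that all $r_\kappa$ lie in $\Fp[E_2]$, where $E_2\le E$ is generated by $E_0$ and at most $k_0|D|$ further elements. Let $P_2$ be the $\Fp[E_2]$-submodule generated by $P_0$ and $y$. As $R_1$ is free over $R_0$, equation~\eqref{e:obstruction} holds already in $P_2\otimes R_1$. So $(E_2,P_2)$ is the required subpair.
\end{proof}

\begin{Theorem}\label{t:metabelian}
For every prime $p$ and $n\ge2$, the variety $\A_p\A_n$ has a model companion.
\end{Theorem}

\begin{proof}
We verify condition (2) of Proposition~\ref{p:bounded}. Let $\ph(\ov y)$ have $l$ quantified variables, and let $G$ exclude $\ph(\ov a)$. Below, ``bounded'' means bounded in terms of $\ph$, $p$, and $n$. By Theorem~\ref{t:KK} and Lemma~\ref{l:short}, we have $G\le P\rtimes E$ for a pair $(E,P)$ satisfying $(*)$. Let $(E_0,P_0)$ be the subpair generated by the coordinates of $\ov a$.

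Call a pair $(E_1,P_1)\supseteq(E_0,P_0)$ a \emph{solution} if it is generated over $(E_0,P_0)$ by at most $2l$ elements and $P_1\rtimes E_1\models\ph(\ov a)$. Solutions have bounded size, so there are boundedly many up to isomorphism over $(E_0,P_0)$. Since $G$ excludes $\ph(\ov a)$, no solution has an amalgam with $(E,P)$ over $(E_0,P_0)$. By Lemma~\ref{l:amalgam}, there is a pair $(E_2,P_2)$ of bounded size between $(E_0,P_0)$ and $(E,P)$ that has no amalgam with any solution.

Let $\lan s\ran$ be cyclic of order $n$, and put
\[
H=\bigl((P\oplus\Fp[E])\otimes_{\Fp}\Fp[\lan s\ran]\bigr)\rtimes(E\times\lan s\ran).
\]
We embed $P\rtimes E$ into $H$ by identifying $y\in P$ with $y\otimes(s-1)=[y\otimes1,s]$. Let $C\le H$ be generated by $E_2$, $s$, $P_2\otimes1$, and $x=1\otimes1$, where the first $1$ is that of $\Fp[E]$. Then $C$ has bounded size and contains $P_2\rtimes E_2$. Every element of $P_2$ is a commutator in $C$, and no non-trivial element of $E_2$ commutes with $[x,s]$.

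Suppose that an extension $C^*$ of $C$ satisfies $\ph(\ov a)$. The subgroup $Q=\A_n(C^*)$ is elementary abelian and contains all commutators, so $P_2\le Q$ and $E_2\cap Q=1$. By Theorem~\ref{t:KK}, $C^*$ embeds into $Q\wr(C^*/Q)$ with $P_2$ in the base group and $E_2$ in the top group. The top and base groups thus form a pair extending $(E_2,P_2)$. In this pair, the coordinates of witnesses for $\ph(\ov a)$ generate a solution over $(E_0,P_0)$, contrary to the choice of $(E_2,P_2)$. Hence $C$ excludes $\ph(\ov a)$.
\end{proof}

Since $\A_p$ itself has a model companion, we obtain a dichotomy.

\begin{Corollary}\label{c:dichotomy}
Let $p$ be a prime and $\W$ a nilpotent variety of groups of finite exponent. Then $\A_p\W$ has a model companion if and only if $\W$ is abelian.
\end{Corollary}

\subsection{Nilpotent varieties}

The variety $\A_p\A_p$ is not nilpotent, but its finite members are. So by Theorem~\ref{t:metabelian}, a locally finite variety of groups with a model companion need not be generated by a finite group. We now show that generation by a finite group is not sufficient either. This time the fixpoint is a bilinear form invariant under a shift.

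Fix a prime $p\ge23$. We work first with Lie algebras over $\Fp$, again writing $\gamma_i$ for the lower central series and using left-normed brackets. Let $F$ be the free nilpotent Lie algebra of class $6$ on $\ov x=(x_1,\dots,x_6)$.

\begin{Lemma}\label{l:words}
There are multilinear Lie polynomials $f_1(\ov x),f_2(\ov x)$, linear maps $\ell_1,\ell_2\colon\gamma_6(F)\to\Fp$, and a function $\chi\colon F^6\to\Fp$ with $\chi(\ov x)=1$ such that
\[
\ell_i(f_j(\ov y))=\delta_{ij}\,\chi(\ov y)\qquad\text{for all }\ov y\in F^6\text{ and }i,j\in\{1,2\}.
\]
\end{Lemma}

\begin{proof}
The multilinear component $M$ of $\gamma_6(F)$ is a module of dimension $5!=120$ for the symmetric group $S_6$. As $p>6$, it is semisimple, and the dimensions of the irreducible $\Fp[S_6]$-modules add up to $76$. Hence $M=M_1\oplus M_2\oplus M'$ with $M_1\ne0$ and an isomorphism $\iota\colon M_1\to M_2$ of modules. Choose $f_1\in M_1$ and a linear functional $\ell$ on $M_1$ with $\ell(f_1)=1$, and put $f_2=\iota f_1$. Let $\ell_1=\ell$ on $M_1$ and $\ell_2=\ell\iota^{-1}$ on $M_2$. Extend each by zero on the other summands of $M$ and on the other multihomogeneous components of $\gamma_6(F)$.

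If $y_i\equiv\sum_k\alpha_{ik}x_k$ modulo $\gamma_2(F)$, then the multilinear component of $f_j(\ov y)$ is $\alpha f_j$, where $\alpha=\sum_{\sigma\in S_6}(\prod_i\alpha_{i\sigma(i)})\,\sigma$. So we may take $\chi(\ov y)=\ell(\alpha f_1)$.
\end{proof}

Let $\Lie$ be the locally finite variety of Lie algebras over $\Fp$ of class at most $19$ that satisfy
\begin{equation}\label{e:law}
[t_1,\dots,t_7,f_1(\ov y),f_1(\ov z)]=[t_1,\dots,t_7,f_2(\ov y),f_2(\ov z)].
\end{equation}
For $L\in\Lie$, let $D(L)$ be the subspace of the symmetric square $\Sym^2(\gamma_6(L)/\gamma_7(L))$ spanned by the elements
\[
f_1(\ov y)f_1(\ov z)-f_2(\ov y)f_2(\ov z)\qquad(\ov y,\ov z\in L^6).
\]
The next lemma uses a truncated enveloping algebra, as in Birkhoff's representation of nilpotent Lie algebras~\cite{Bir37}.

\begin{Lemma}\label{l:form}
Every $L\in\Lie$ has an extension $L^+\in\Lie$ containing an element $\xi=[t_1,\dots,t_7]$ such that for all $g_i,h_i\in\gamma_6(L)$,
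\[
\sum_i[\xi,g_i,h_i]=0\iff\sum_ig_ih_i\in D(L).
\]
\end{Lemma}

\begin{proof}
Let $R$ be the universal enveloping algebra of $\ov L=L/\gamma_7(L)$, with augmentation ideal $I$. Choose an ordered basis of $\ov L$ adapted to the lower central series, giving weight $j$ to the basis elements in $\gamma_j(\ov L)\setminus\gamma_{j+1}(\ov L)$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials form a basis of $R$. Reordering a product never lowers its weight, so $I^{13}$ lies in the span of the ordered monomials of weight at least $13$. Hence $\Sym^2(\gamma_6(\ov L))$ may be identified with a central subspace of $R$ that lies in $I^{12}$ and meets $I^{13}$ trivially. It contains $D=D(L)$.

Let $J$ be the ideal of the polynomial ring $R[t]$ generated by $I$ and $t$, and put
\[
X=R[t]/(J^{19}+J^6D).
\]
The Lie algebra $\widehat L=\ov L\times\Fp t$ acts on $X$ by right multiplication. Let $Y$ be the semidirect product in which $X$ is an abelian ideal and $[x,l]=xl$ for $x\in X$ and $l\in\widehat L$. By induction, $\gamma_j(Y)\subseteq XJ^{j-1}+\gamma_j(\widehat L)$. So $\gamma_{20}(Y)=0$ and $\gamma_7(Y)\subseteq XJ^6$. Since $Y$ acts on $X$ through $\widehat L$, and $t$ is central in $\widehat L$, the difference of the two sides of~\eqref{e:law} always lies in $XJ^6D=0$. Hence $Y\in\Lie$.

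Let $L^+=L\times Y$, with $L$ embedded by $l\mapsto(l,\,l+\gamma_7(L))$. Take $t_1=(0,1)$, where $1\in X$, and $t_2=\dots=t_7=(0,t)$, where $t\in\widehat L$. Then $\sum_i[\xi,g_i,h_i]=(0,t^6\sigma)$, where $\sigma=\sum_ig_ih_i$. This is zero if $\sigma\in D$. Conversely, if $t^6\sigma\in J^{19}+J^6D$, then comparing coefficients of $t^6$ gives $\sigma\in I^{13}+RD=I^{13}+D$, and so $\sigma\in D$.
\end{proof}

\begin{Theorem}\label{t:lie}
The variety $\Lie$ has no model companion.
\end{Theorem}

\begin{proof}
Let $\eta(y_1,y_2)$ say that $y_1$ and $y_2$ are values of $f_1$, and let $\ph(y_1,y_2)$ be
\[
\exists t_1\dots\exists t_7\ \ [t_1,\dots,t_7,y_1,y_1]\ne[t_1,\dots,t_7,y_2,y_2].
\]
Let $\theta_k(y_1,y_2)$ say that some subalgebra $C$ of dimension at most $k$ satisfies $y_1,y_2\in\gamma_6(C)$ and $y_1^2-y_2^2\in D(C)$. There are finitely many possibilities for $C$ up to isomorphism, all finite, so $\theta_k$ is an existential formula. Suppose that $a,b\in L\in\Lie$ satisfy $\eta$. If $a^2-b^2\in D(L)$, then this holds already in some finitely generated subalgebra, so some $\theta_k(a,b)$ holds. Otherwise, $L^+\models\ph(a,b)$ by Lemma~\ref{l:form}. This proves (E).

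Given $n\ge1$, let $r=2n+1$. Let $H$ be the vector space with basis $e_i$ $(i\in\Z/2r\Z)$, and let $T$ be the shift $e_i\mapsto e_{i+1}$. Define a linear map
\[
\pi\colon\gamma_6(F^{2r})\to H,\qquad\pi\bigl((g_i)_i\bigr)=\sum_i\bigl(\ell_1(g_i)e_i+\ell_2(g_i)e_{i+1}\bigr).
\]
This map is surjective and its kernel is central. The algebra $L=F^{2r}/\ker\pi$ has class $6$, so it belongs to $\Lie$, and we identify $\gamma_6(L)$ with $H$. By Lemma~\ref{l:words}, $f_2(\ov y)=Tf_1(\ov y)$ for all $\ov y\in L^6$, and the generators $\ov x_i$ of the $i$th factor satisfy
\begin{equation}\label{e:chain}
f_1(\ov x_i)=e_i,\qquad f_2(\ov x_i)=e_{i+1}.
\end{equation}
The functional $e_ie_j\mapsto\delta_{ij}$ on $\Sym^2(H)$ is invariant under $T$, so it vanishes on $D(L)$. Hence, for $L^+$ and $\xi$ as in Lemma~\ref{l:form}, there is a linear functional $\lambda$ on $L^+$ with $\lambda([\xi,e_i,e_j])=\delta_{ij}$.

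By~\eqref{e:chain}, $\eta(e_0,e_r)$ holds in $L^+$. By~\eqref{e:law} and~\eqref{e:chain}, for $t_1,\dots,t_7$ in any extension, $[t_1,\dots,t_7,e_i,e_i]$ does not depend on $i$. So $L^+$ excludes $\ph(e_0,e_r)$. In view of Theorem~\ref{t:criterion}, it remains to show that $L^+$ excludes $\theta_n(e_0,e_r)$.

Suppose that a subalgebra $C$ of an extension $L^*$ of $L^+$ witnesses $\theta_n(e_0,e_r)$. Extend $\lambda$ linearly to $L^*$ and define
\[
\rho\colon\gamma_6(L^*)\to H,\qquad\rho(g)=\sum_i\lambda([\xi,g,e_i])\,e_i.
\]
Then $\rho(e_i)=e_i$, and $\rho$ vanishes on $\gamma_7(L^*)$ because $\gamma_{20}(L^*)=0$. Moreover, \eqref{e:law} and~\eqref{e:chain} give $[\xi,f_2(\ov y),e_{i+1}]=[\xi,f_1(\ov y),e_i]$, so that
\[
\rho(f_2(\ov y))=T\rho(f_1(\ov y))\qquad\text{for all }\ov y\in(L^*)^6.
\]
Now apply the linear map $gh\mapsto\frac12(\rho(g)\otimes\rho(h)+\rho(h)\otimes\rho(g))$ to the relation $e_0^2-e_r^2\in D(C)$. With $H_0=\rho(\gamma_6(C))$, we obtain
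\[
e_0\otimes e_0-e_r\otimes e_r=\mu-(T\otimes T)\mu\qquad\text{for some }\mu\in H_0\otimes H_0.
\]
Write $\mu=\sum_{i,j}\mu_{ij}\,e_i\otimes e_j$. The matrix $(\mu_{ij})$ has rank at most $\dim H_0\le n$. The difference $\mu_{ij}-\mu_{i-1,j-1}$ equals $1$ if $i=j=0$, equals $-1$ if $i=j=r$, and is $0$ otherwise. Summing along diagonals gives
\[
\mu_{ij}-\mu_{i+r,j+r}=\delta_{ij}\qquad(0\le i,j<r).
\]
So the $r\times r$ identity matrix is a difference of two matrices of rank at most $n$, contradicting $r=2n+1$.
\end{proof}

\begin{Corollary}\label{c:finite}
For every prime $p\ge23$, there is a finite group of exponent $p$ that generates a variety with no model companion.
\end{Corollary}

\begin{proof}
For $c<p$, the Baker--Campbell--Hausdorff formula and its inverse give a term equivalence between the Lie algebras over $\Fp$ of class at most $c$ and the groups in $\B_p$ of class at most $c$ (\cite{Laz54}, see also~\cite[Chapter~10]{Khu98}). Taking $c=19$, we find that $\Lie$ is term equivalent to a variety of groups $\V\subseteq\B_p$. Term equivalence preserves embeddings and existential formulas, so $\V$ has no model companion by Theorem~\ref{t:lie}. A variety of groups of class at most $c$ is generated by its free group of rank $c$ \cite[Chapter~3]{Neu67}, and for $\V$ this group is finite.
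\end{proof}

By Maier's theorem~\cite{Mai89}, the variety of all groups in $\B_p$ of class at most $19$ does have a model companion. Hence, even for nilpotent groups of prime exponent, the existence of a model companion is not inherited by subvarieties.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
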